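\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

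\title[A scanning algorithm for Steenrod operations]{A scanning algorithm for Steenrod operations and refined $s$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Sch\"utz's scanning algorithm for the Rasmussen invariant and its $\Sq^1$-refinement to all stable cohomology operations at all primes. Suppose that Bar-Natan's scan of an $n$-crossing diagram has width $w$ and keeps at most $M$ generators. Then the whole action of the Steenrod algebra on Khovanov cohomology can be calculated in time polynomial in $n$, $M$ and $2^w$. If only a Lipshitz--Sarkar refinement of the $s$-invariant is wanted, generators far from homological degree $0$ can still be discarded.
\end{abstract}

\maketitle

\section{Introduction}

Lipshitz and Sarkar \cite{LS14a} constructed a spectrum whose cohomology is the Khovanov cohomology of a link $L$, so that the Steenrod algebra acts on $\Kh(L;\F_p)$. In \cite{LS14c} they attached to each stable operation $\alpha$ a refinement $s^\alpha(K)$ of the Rasmussen invariant \cite{Ras10}, and showed that it can improve the bound on the slice genus.

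Large diagrams are handled by Bar-Natan's scanning algorithm \cite{BN07}, which adds one crossing at a time and simplifies after each. Sch\"utz \cite{Sch21} ran it on the Bar-Natan deformation, discarded the generators which cannot affect homological degree $0$, and obtained $s^{\F}$ and $s^{\Sq^1}$. The operation $\Sq^1$ is accessible because it is a Bockstein. Higher operations are not determined by the chain homotopy type, and \cite[\S 6.2]{Sch21} records that no scanning method was available for them. To our knowledge this has remained so. The calculations of $\Sq^2$ in \cite{LS14b,See12,LOS20,Sch22} begin with a flow category for the whole diagram, whose size is exponential in the number of crossings or of twist regions. Cantero Mor\'an \cite{CM20} defined squares of all degrees by formulas on the whole cube of resolutions, and Rajapakse \cite{Raj26} identified his second square with $\Sq^2$. The gluing theorem for tangle spectra in \cite{LLS23} does not provide a simplification procedure.

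We show that scanning suffices for every operation, at a polynomial cost. Write $n$ for the number of crossings, $w$ for the largest number of endpoints of an intermediate tangle, and $M$ for the largest number of generators of a simplified complex in Bar-Natan's algorithm over $\F_p$. Throughout, implied constants depend only on $p$ unless stated otherwise.

\begin{theorem}\label{thm:main}
Let $p$ be a prime. There is an algorithm which, given a scan of a diagram of $L$, calculates a basis of $\Kh(L;\F_p)$ and the matrices of all $\Sq^d$ if $p=2$, or of all $\mathcal P^j$ and $\beta\mathcal P^j$ if $p$ is odd, in time $(2^wnM)^{O(1)}$.
\end{theorem}

The scan itself takes time polynomial in the same three quantities. So up to a polynomial the Steenrod algebra costs no more than the scan, whatever the degree of the operation. The saving of \cite{Sch21} is also retained.

\begin{theorem}\label{thm:refine}
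Let $\alpha$ be an element of degree $n_\alpha$ of the mod $p$ Steenrod algebra, and let $K$ be a knot. Scan a diagram of $K$ and its mirror as in \cite{Sch21}, keeping after the $i$-th crossing only the homological degrees from $-n_\alpha-1-n+i$ to $1$. If at most $M_\alpha$ generators are ever kept, then $s^{\F_p}(K)$ and $s^\alpha(K)$ can be calculated in time $O_\alpha\big((2^wnM_\alpha)^{O(1)}\big)$.
\end{theorem}

For example, the Steenrod operations of torus links on a fixed number of strands can be calculated in polynomial time, see Corollary \ref{cor:twist}.

We do not simplify the spectrum. Instead we store the homotopy equivalences produced by the scan, which express a cocycle of the whole cube as a product of small matrices. The main work is to write the Steenrod operations as a state sum of the same shape, whose number of states does not grow exponentially with the degree. Several ingredients come from elsewhere. We use the Tate diagonal \cite{NS18}, and the description of the ladybug matching through the homology of a torus goes back to Hu, Kriz and Kriz \cite{HKK16}. Pairing tensions with flows of complementary support is familiar from the Tutte polynomial, compare \cite{KRS99}. Sano \cite{San26} has recently carried a different operator through Bar-Natan's algorithm.

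\section{The Khovanov functor}\label{sec:functor}

Put $\F=\F_p$. Let $D\subset S^2$ be a diagram with crossings $1,\dots,n$, in which every component meets a crossing. For $v\subset\{1,\dots,n\}$ let $D_v$ be the resolution with $1$-smoothings at $v$. Colour the regions of $D$ black and white, and orient the edges as the boundary of the black regions. This orients the circles of all resolutions.

At a smoothed crossing an \emph{arc} joins the two strands. It lies in a black or a white region, and surgery along it changes the smoothing and the colour of the arc. Thus each crossing has a black and a white arc, and we orient them to form a positive frame of $S^2$. A crossing is called black or white according to the arc of its $1$-smoothing.

A resolution and a set $W$ of crossings define a \emph{state graph} $G$, with the circles as vertices and the arcs at $W$ as edges. For $A\subset W$ let $\Sigma_A$ be the ribbon surface with a disc for each circle and a band for each arc in $A$. Its oriented boundary is the resolution obtained by surgery along $A$. Put $\Sigma=\Sigma_W$, and cap it off to a closed surface $\hat\Sigma$. The genus of a component of $G$ is that of the corresponding component of $\Sigma$. We write $\Cyc(G)$ and $\Cut(G)$ for the spaces of $1$-cycles and $1$-coboundaries, regarded as functions on $W$.

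\begin{lemma}\label{lem:graphs}
\begin{enumerate}
\item A state graph whose arcs have one colour has genus zero.
\item Every simple cycle of $G$ has one colour. Hence $\Cyc(G)$ and $\Cut(G)$ are the direct sums of the corresponding spaces for the black and white subgraphs. A component of the black subgraph and one of the white subgraph share at most one vertex.
\item Let $G'$ be the state graph on $W\sm c$ obtained by surgery along $c$. Suppose that $c$ is not a loop, or is a loop separating its component of $\hat\Sigma$. Then $\Cyc(G')$ is the projection of $\Cyc(G)$, and $\Cut(G')$ consists of the elements of $\Cut(G)$ vanishing at $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected set of arcs of one colour lies in one region of the resolution, so its ribbon surface embeds in $S^2$. This gives (1). Part (2) holds because each circle separates $S^2$. In (3), either $G'=G/c$, or $G\sm c$ is obtained from $G'$ by identifying two vertices in different components.
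\end{proof}

A \emph{face} of the cube is a pair $(v,W)$ with $W\subset v$. From now on $G$ is the state graph of $D_v$ and $W$. Write $W=W_\bullet\sqcup W_\circ$ for the black and white crossings, and $G_\bullet,G_\circ$ for the two subgraphs. Let $Q^\bullet$ and $Q^\circ$ be the state graphs on $W$ of $D_{v\sm W_\circ}$ and $D_{v\sm W_\bullet}$. All arcs of $Q^\bullet$ are black and all arcs of $Q^\circ$ are white. For each component of $G$ they are the two Tait graphs of the diagram in which the crossings of $W$ are left unsmoothed. They are therefore planar duals, and $\Cyc(Q^\bullet)$ and $\Cyc(Q^\circ)$ are orthogonal complements over any field.

Let $F(v)$ be the set of labellings of the circles of $D_v$ by $0$ and $1$, standing for $x_+$ and $x_-$. The transpose of the Khovanov differential goes from $v$ to $v\sm c$. It keeps the labels of unaffected circles, and has the rules
\begin{equation}\label{eq:edge}
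y=y_1+y_2-1\ \text{ for a merge},\qquad y_1+y_2=y\ \text{ for a split}.
\end{equation}
A \emph{path} $a$ over $(v,W)$ is a family of labellings $y_A\in F(v\sm A)$, for $A\subset W$, satisfying \eqref{eq:edge} on every edge and the \emph{ladybug condition}. This condition concerns the squares in which two linked arcs, necessarily one black and one white, sit on a circle labelled $1$. The circles labelled $1$ after the two single surgeries must then share a segment which runs from a white foot to a black foot. For one of the two senses in which all edges can be oriented this is the ladybug matching of \cite{LS14a}, and we use that sense. The \emph{source} of $a$ is $y_\emptyset$ and its \emph{target} is $t(a)=y_W$.

The sets of paths are the correspondences of the Khovanov functor $F$ from the cube to the Burnside category $\cB$ of finite sets, correspondences and bijections \cite{LLS20}. In particular, a path is determined by its labellings along any one ordering of $W$, and these are subject only to \eqref{eq:edge}. Paths are chosen independently on the components of $G$. On a component of genus zero there is at most one path with given source and target, and it exists exactly when
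\begin{equation}\label{eq:planar}
\#\{\text{source circles labelled }0\}+\#\{\text{target circles labelled }1\}=1.
\end{equation}
On a component of genus one there are two paths if all source circles are labelled $1$, and none otherwise. In higher genus there are none.

We use two results from the literature. First, for a semiadditive $\infty$-category $\mathcal D$, evaluation at a point is an equivalence from the additive functors $\cB\to\mathcal D$ to $\mathcal D$ \cite[Thm.1.1]{Har20}. So there is a unique additive functor $\Sp[-]$ to spectra which sends a point to the sphere spectrum, and its chains are given by the linearization $\F[-]$. Second, the Khovanov spectrum is, up to a shift, the total cofibre $X$ of the cube $\Sp[F]$ \cite[Thm.3, \S 8]{LLS20}. Its chain complex is
\[
\cC=\Tot\F[F]=\bigoplus_v e_v\otimes\F[F(v)],\qquad
\partial(e_v\otimes x)=\sum_i(-1)^{i-1}e_{v\sm c_i}\otimes F(v\to v\sm c_i)x,
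\]
where $v=\{c_1<c_2<\cdots\}$. The dual of $\cC$ is the Khovanov complex. We ignore the shift until Section \ref{sec:refine}.

A \emph{scan} of $D$ is a sequence of discs $\Delta_1\subset\dots\subset\Delta_n$ with $D\subset\Delta_n$, such that $\Delta_i$ contains exactly the first $i$ crossings and $\partial\Delta_i$ meets $D$ transversely in at most $w$ points. Let $T_i$ be the part of $D$ in $\Delta_i\sm\Delta_{i-1}$. Bar-Natan's algorithm forms $C_i$ from $C_{i-1}\otimes[\![T_i]\!]$ by delooping and by Gaussian elimination of all entries which are unit multiples of an identity. The \emph{generators} of $C_i$ are its summands, which are shifted crossingless matchings. The algorithm comes with explicit homotopy equivalences
\[
f_i\colon C_{i-1}\otimes[\![T_i]\!]\to C_i,\qquad g_i\colon C_i\to C_{i-1}\otimes[\![T_i]\!],
\]
see \cite[Lm.2.1, Lm.4.1]{Sch21}. They compose to inverse homotopy equivalences $f$ and $g$ between the Khovanov complex and $C_n$. The differential of $C_n$ is zero. Since morphism spaces between matchings have dimension at most $2^{w/2}$, all $C_i$, $f_i$ and $g_i$ are obtained in time $(2^wnM)^{O(1)}$.

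\section{The algorithm}\label{sec:algorithm}

Let $\pi$ be the cyclic group of order $p$. Put $\ell=3$ if $p=2$ and $\ell=2$ otherwise, and let
\[
\Gamma=\F_\ell^{\,p}/\F_\ell(1,\dots,1),
\]
with $\pi$ permuting the coordinates. The action on $\Gamma\sm 0$ is free, and $|\Gamma|\equiv1\bmod p$. Cycles and coboundaries now have coefficients in $\Gamma$.

A \emph{tuple} $\ba=(a_1,\dots,a_p)$ over $(v,W)$ consists of $p$ paths with a common source. The \emph{charge} $\ch(Z)\in\Gamma$ of a circle $Z$ of $D_{v\sm A}$ is the vector of its $p$ labels. It vanishes exactly when these labels agree. A component of $G$ is \emph{neutral} if all $a_k$ agree on it, and \emph{charged} otherwise. For $\eta\in\Gamma^W$ let $\eta(Z)$ be the value of the cochain $\eta$ on $Z\subset\Sigma$, that is, the signed sum of the $\eta_c$ over the sides of bands $c\in A$ along which $Z$ runs.

\begin{definition}\label{def:states}
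Let $\cZ(\ba)$ be the set of pairs $(\eta,\eta')\in\Gamma^W\times\Gamma^W$ satisfying the following on each component of $G$.
\begin{itemize}
\item[(N)] On a neutral component, $(\eta'|_{W_\bullet},\eta|_{W_\circ})\in\Cyc(Q^\bullet)$ and $(\eta|_{W_\bullet},\eta'|_{W_\circ})\in\Cyc(Q^\circ)$.
\item[(C)] On a charged component, $\eta'\in\Cyc(G)$, and $\eta(Z)=\ch(Z)$ for all circles $Z$ of $D_{v\sm W_\bullet}$ and of $D_{v\sm W_\circ}$.
\end{itemize}
\end{definition}

Let $R$ be the standard periodic free resolution of $\F$ over $\F[\pi]$, with augmentation $\varepsilon$ and the standard counital equivariant diagonal $\psi\colon R\to R\otimes R$. Let $E$ be the acyclic augmented complex, with $E_0=\F$ and $E_j=R_{j-1}$. Choose linear maps $b\mapsto b\cdot[\gamma]$ from $E_j$ to $E_{j+1}$, for $\gamma\in\Gamma\sm0$, which are jointly equivariant in $b$ and $\gamma$ and satisfy
\[
\partial(b\cdot[\gamma])=(\partial b)\cdot[\gamma]+(-1)^jb.
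\]
They are found by induction on $j$ for one $\gamma$ in each orbit, as the right-hand side is a cycle. Put $\lambda(0,\gamma)=[\gamma]$ and $\lambda(\gamma,0)=-[\gamma]$ for $\gamma\ne0$, and let $\lambda$ be zero on all other pairs. For $W=\{c_1<\dots<c_j\}$ define
\begin{equation}\label{eq:kappa}
\kappa(\ba)=\sum_{(\eta,\eta')\in\cZ(\ba)}1\cdot\lambda(\eta_{c_1},\eta'_{c_1})\cdots\lambda(\eta_{c_j},\eta'_{c_j})\in E_j,
\end{equation}
multiplying from left to right.

We also need a diagonal for the cube. Let $I$ be the complex with basis $e,e'$ in degrees $1,0$ and $\partial e=e'$, so that $I^{\otimes n}$ has the basis $e_u$, $u\subset\{1,\dots,n\}$. As $I^{\otimes p}$ is acyclic, there is an equivariant chain map $\rho_1\colon R\otimes I\to I^{\otimes p}$ with $\rho_1(r\otimes e')=\varepsilon(r)e'^{\otimes p}$. Define $\rho_i\colon R\otimes I^{\otimes i}\to(I^{\otimes i})^{\otimes p}$ by applying $\psi$ and then $\rho_{i-1}\otimes\rho_1$, reordering factors with Koszul signs. Write
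\[
\rho_n(r\otimes e_u)=\sum_{u_1,\dots,u_p\subset u}\rho(r;u;u_1,\dots,u_p)\,e_{u_1}\otimes\dots\otimes e_{u_p}.
\]

Now let $\xi$ be a cocycle on $\cC$ of degree $h$, and let $z=\sum z(x)\,e_v\otimes x$ be a cycle of degree $h+d$. Define $\zeta\colon R\to E$ by the state sum
\begin{equation}\label{eq:sum}
\zeta(r)=\sum(-1)^{|r||W|}\sh(W,u)\,z(x)\,\rho(r;u;u_1,\dots,u_p)\prod_{k=1}^p\xi\big(F(u\to u_k)t(a_k)\big)\,\kappa(\ba).
\end{equation}
The sum runs over all faces $(v,W)$, all tuples $\ba$ over them, and all subsets $u_1,\dots,u_p$ of $u=v\sm W$. Here $x$ is the source of $\ba$, and $\sh(W,u)$ is the sign of the permutation which lists $W$ before $u$.

The map $\zeta$ lowers degree by $m=(p-1)h-d$ and lands in $E_{\le J}$, where $J$ is any even number greater than $n$. The only homology of $E_{\le J}$ is $\F$ in degree $J$. If $\zeta$ is equivariant and commutes with boundaries, it therefore has a class $[\zeta]\in H^{m+J}(\pi;\F)\cong\F$.

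\begin{proposition}\label{prop:value}
The map $\zeta$ is equivariant and commutes with boundaries. Let $\alpha_d$ denote $\Sq^d$ if $p=2$. For odd $p$ let it denote $\mathcal P^j$ if $d=2j(p-1)$, and $\beta\mathcal P^j$ if $d=2j(p-1)+1$. Then
\[
[\zeta]=\nu\,\langle\alpha_d\xi,z\rangle,
\]
where $\nu$ is the normalizing unit in Steenrod's definition of $\alpha_d$. It depends only on $p$, $h$ and $d$, and equals $1$ if $p=2$.
\end{proposition}

\begin{proposition}\label{prop:fast}
Let $\xi_0$ and $z_0$ be generators of $C_n$. Put $\xi=g(\xi_0)$, and let $z(x)$ be the coefficient of $z_0$ in $f(x)$. Then $\zeta$ is given by a product of $n$ matrices of size at most $2^{O(w)}n^2M^{p+1}$, which can be calculated from the $f_i$ and $g_i$ in time $(2^wnM)^{O(1)}$.
\end{proposition}

We prove these in Sections \ref{sec:proofs} and \ref{sec:analyze}. The algorithm is as follows.

{\bf Step 1.} Run Bar-Natan's algorithm over $\F$, and store the maps $f_i$ and $g_i$.

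{\bf Step 2.} For generators $\xi_0$ and $z_0$ of $C_n$ in degrees $h$ and $h+d$, form the matrices of Proposition \ref{prop:fast} and multiply them to get $\zeta$.

{\bf Step 3.} Find $[\zeta]$ by linear algebra in $\Hom_\pi(R,E_{\le J})$, and divide by $\nu$.

By Proposition \ref{prop:value}, the result is the coefficient of $z_0$ in $\alpha_d\xi_0$. There are at most $M^2$ pairs of generators, and Step 3 involves spaces of dimension $O(n)$. So Theorem \ref{thm:main} follows from the two propositions.

\section{Proofs}\label{sec:proofs}

We first show that charges define a cohomology class. In a ladybug, a circle of the black surgery and a circle of the white surgery have intersection number $\pm1$ on $\Sigma$. Choose the sign of the intersection form so that this number is $+1$ when their common segment runs from a white foot to a black foot.

\begin{lemma}\label{lem:class}
For every tuple $\ba$ there is a unique $\omega\in H^1(G;\Gamma)$ with $\omega(Z)=\ch(Z)$ for all $A\subset W$ and all circles $Z$ of $D_{v\sm A}$.

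On a component of genus one, the torus has a homology basis $\mu_\bullet,\mu_\circ$ with $\mu_\bullet\cdot\mu_\circ=1$, such that every essential circle $Z$ has class $\pm\mu_\bullet$ or $\pm\mu_\circ$. The two paths are indexed by a sign $\epsilon$, and an essential circle is labelled $1$ exactly when its class is $\epsilon\mu_\bullet$ or $\epsilon\mu_\circ$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. By Lemma \ref{lem:graphs} the circles of $D_{v\sm W_\bullet}$ and $D_{v\sm W_\circ}$ generate $H_1(G)$, which gives uniqueness. If some source circle is labelled $0$, there is at most one path and $\omega=0$. So assume that all are labelled $1$.

Suppose that a framing of $\Sigma$ has winding number $\pm1$ on every circle of every $\partial\Sigma_A$. Label a circle $1$ if this number is $+1$, and $0$ otherwise. The winding numbers on $\partial\Sigma_A$ add up to $\chi(\Sigma_A)$, and adding a band lowers this by one. This says precisely that the labels satisfy \eqref{eq:edge}. We claim that every path arises in this way. Since the winding numbers of two framings differ by a cohomology class, the labels of two paths then differ by a class which is integral on the generating circles. Comparing each $a_k$ with $a_1$ gives $\omega$.

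In genus zero there are no ladybugs, and paths correspond to boundary circles of $\Sigma$ by \eqref{eq:planar}. Remove the cap of the chosen circle from $\hat\Sigma$ and use the framing of the remaining disc.

In genus one, the images of $H_1(G_\bullet)$ and $H_1(G_\circ)$ in $H_1(\hat\Sigma)$ are isotropic and together generate, by Lemma \ref{lem:graphs}. So they are $\Z\mu_\bullet$ and $\Z\mu_\circ$ for a basis with $\mu_\bullet\cdot\mu_\circ=1$. If a component $P$ of $\Sigma_A$ has an essential boundary circle, then $P$ has genus zero and the image of $H_1(P)$ has rank one. This image is the sum of a subgroup of $\Z\mu_\bullet$ and one of $\Z\mu_\circ$. Hence the circle has class $\pm\mu_\bullet$ or $\pm\mu_\circ$.

Twist the translation invariant framing of the torus by the cohomology class with value $\epsilon$ on $\mu_\bullet$ and $\mu_\circ$. All circles then have winding number $\pm1$, and essential circles get the stated labels. To check the ladybug condition, let linked arcs $c_\bullet,c_\circ$ be attached to a component $P$ of $\Sigma_A$. The circles of the two surgeries span $H_1(\hat\Sigma)$ and can be pushed off $P$, so $H_1(P)$ has zero image. The circles labelled $1$ after surgery along $c_\bullet$ and $c_\circ$ thus have classes $\epsilon\mu_\bullet$ and $\epsilon\mu_\circ$. Their intersection number is $+1$, as required. The two values of $\epsilon$ give different paths, so they give both.
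\end{proof}

Rule (C) therefore says that $\eta$ represents $\omega$ and that $\eta'$ is a cycle.

\begin{lemma}\label{lem:agree}
On a neutral component of genus zero, rules {\rm(N)} and {\rm(C)} agree.
\end{lemma}

\begin{proof}
In genus zero Lemma \ref{lem:graphs}(3) applies to every arc, and surgery keeps the genus zero. Surgery on $Q^\bullet$ along $W_\circ$ gives $G_\bullet$. So the projection of $\Cyc(Q^\bullet)$ to $W_\bullet$ is $\Cyc(G_\bullet)$. Surgery on $G$ along $W_\circ$ gives the subgraph of $Q^\bullet$ on $W_\bullet$. So the cycles of $Q^\bullet$ supported in $W_\bullet$ are the projections of cycles of $G$, and these again form $\Cyc(G_\bullet)$. Hence $\Cyc(Q^\bullet)$ splits along $W_\bullet\sqcup W_\circ$, and the same argument applies to $Q^\circ$. The two spaces are orthogonal complements over $\F_\ell$, so
\[
\Cyc(Q^\bullet)=\Cyc(G_\bullet)\oplus\Cut(G_\circ),\qquad
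\Cyc(Q^\circ)=\Cut(G_\bullet)\oplus\Cyc(G_\circ).
\]
Thus (N) says that $\eta\in\Cut(G)$ and $\eta'\in\Cyc(G)$. This is (C) with $\omega=0$.
\end{proof}

For $c\in W$ let $\ba\sm c$ be the tuple over $(v,W\sm c)$ formed by the labellings $y_A$ with $c\notin A$. If the $p$ labellings $y_{\{c\}}$ agree, let $\ba/c$ be the tuple over $(v\sm c,W\sm c)$ formed by those with $c\in A$. Otherwise put $\ba/c=0$. Let $Y$ be the chain complex with the tuples as basis, graded by $|W|$, and
\[
\partial\ba=\sum_i(-1)^{i-1}(\ba/c_i-\ba\sm c_i).
\]
The constant tuples $(a,\dots,a)$ span a subcomplex $Y^0$, and $Y/Y^0$ is free over $\F[\pi]$.

\begin{lemma}\label{lem:chain}
The map $\kappa\colon Y\to E$ is an equivariant chain map, with value $1$ on tuples of degree $0$. Its restriction to $Y^0$ is a composite of chain maps $Y^0\to C_*([0,1]^n)\to E^\pi$, where the first map remembers only the face.
\end{lemma}

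\begin{proof}
Equivariance and the value in degree $0$ are clear. We claim that forgetting the coordinates at $c$ gives surjections
\begin{equation}\label{eq:minors}
\{(\eta,\eta')\in\cZ(\ba)\mid\eta'_c=0\}\to\cZ(\ba\sm c),\qquad
\{(\eta,\eta')\in\cZ(\ba)\mid\eta_c=0\}\to\cZ(\ba/c),
\end{equation}
where the second pair of sets is empty if $\ba/c=0$. The fibres then have $1$ or $|\Gamma|$ elements, and both numbers are $1$ in $\F$. The sum of the coefficients of $\lambda(\gamma,\gamma')$ is the indicator of $\gamma=0$ minus the indicator of $\gamma'=0$. So the Leibniz rule in \eqref{eq:kappa} gives $\partial\kappa=\kappa\partial$.

Only the component containing $c$ matters for \eqref{eq:minors}. Suppose it is neutral, and say $c$ is black. Passing to $\ba\sm c$ deletes $c$ from $Q^\bullet$ and performs surgery along $c$ in $Q^\circ$. Passing to $\ba/c$ does the opposite. Deletion restricts to the cycles vanishing at $c$. Surgery projects the cycle space, by Lemma \ref{lem:graphs}(1) and (3). This is \eqref{eq:minors}, and a white $c$ is symmetric. The argument makes no use of labellings. Rule (N) thus defines a chain map on all faces of the cube, with invariant values, which proves the last assertion.

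Now suppose the component is charged. If it has genus one, all its essential circles have non-zero charge by Lemma \ref{lem:class}. A piece of genus one which it leaves in $\ba\sm c$ or $\ba/c$ contains such a circle, and so is charged. By Lemma \ref{lem:agree} we may therefore use (C) on all the pieces. The first map in \eqref{eq:minors} is now onto because $\omega$ restricts to the class of $\ba\sm c$.

If $\ba/c=0$, then $c$ is a loop whose surgery creates circles of non-zero charge, and so $\eta_c\neq0$. Otherwise $c$ is either not a loop or a loop with $\omega(c)=0$. In the latter case it is inessential, hence separating. In both cases Lemma \ref{lem:graphs}(3) applies, and $\omega$ has a representative $\eta$ with $\eta_c=0$. The restriction of $\eta$ to $W\sm c$ takes the value $\ch(Z)$ on every circle $Z$ of every $D_{v\sm(A\cup c)}$, so it represents the class of $\ba/c$. The second surjection follows from Lemma \ref{lem:graphs}(3).
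\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
For a bounded complex $V$ of finite dimensional $\F[\pi]$-modules, put
\[
\cT(V)=\bigcup_j\Hom_\pi(R,E_{\le j}\otimes V).
\]
This is a standard model of the Tate construction. It contains $(E\otimes V)^\pi$ as the maps which factor through $\varepsilon$. The functor $V\mapsto\cT(V^{\otimes p})$ is exact, see \cite[Prop.III.1.1]{NS18}. Since finite spectra are freely generated by the sphere, the unit of $\cT(\F)$ extends uniquely to a natural transformation
\[
\delta\colon C_*(X')\to\cT\big(C_*(X')^{\otimes p}\big)
\]
of functors of a finite spectrum $X'$. This is the Tate diagonal. On finite based complexes it is induced by the diagonal of spaces, because the two agree on $S^0$. By Steenrod's definition of the operations \cite[Ch.VII]{SE62} and their stability, the class of $\xi^{\otimes p}\delta(z)$ in $\hat H^m(\pi;\F)\cong H^{m+J}(\pi;\F)$ is $\nu\langle\alpha_d\xi,z\rangle$. We show that \eqref{eq:sum} represents this class for $X'=X$.

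\emph{The Tate diagonal on $\cB$.} A $j$-simplex $\sigma$ of the nerve of $\cB$ consists of sets $S_0,\dots,S_j$ and coherently composing correspondences $\sigma_{ii'}$. Consider pairs $(\sigma,\ba)$, where $\ba$ is a $p$-tuple of elements of $\sigma_{0j}$ with a common source. Add a base point, and let the $0$-th face of $(\sigma,\ba)$ be the base point unless the $p$ induced elements of $\sigma_{01}$ agree. This gives a pointed simplicial $\pi$-set. Let $Y'$ be its reduced normalized chain complex. The constant tuples span a subcomplex with free quotient. As $E$ is acyclic, the augmentation of this subcomplex extends to an equivariant chain map $\kappa'\colon Y'\to E$. For $x\in S_0$ put
\[
\theta_\sigma(x)=\sum_{\ba\text{ with source }x}\kappa'(\sigma,\ba)\otimes t(a_1)\otimes\dots\otimes t(a_p)\in\big(E\otimes\F[S_j]^{\otimes p}\big)^\pi.
\]
A tuple is a tuple for the last face of $\sigma$ followed by $p$ independent last steps. Hence, for $j>0$,
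\[
\partial\theta_\sigma=\theta_{d_0\sigma}\circ\sigma_{01}+\sum_{0<i<j}(-1)^i\theta_{d_i\sigma}+(-1)^j\sigma_{j-1,j}^{\otimes p}\circ\theta_{d_j\sigma}.
\]
So $\theta$ is a homotopy coherent natural transformation $\F[-]\to\cT(\F[-]^{\otimes p})$ on $\cB$. Both functors are additive, and $\theta$ is the unit on a point. By the universal property of $\cB$, it is homotopic to $\delta$ applied to $\Sp[-]$.

\emph{Passing to the cube.} The formula
\[
\vartheta(e_v\otimes x)=\sum_{W\subset v}\ \sum_{\ba\text{ with source }x}\sh(W,u)\,\ba\otimes e_u\otimes t(a_1)\otimes\dots\otimes t(a_p),\qquad u=v\sm W,
\]
defines a chain map $\cC\to(Y\otimes\Tot\F[F]^{\otimes p})^\pi$. Indeed, the terms $\ba\sm c$ cancel against the differential of $\Tot$, and the terms $\ba/c$ give $\vartheta\partial$. Subdividing each face into the signed sum of its maximal chains gives a chain map $Y\to Y'$. Let $\kappa^0$ be its composite with $\kappa'$. The map which $\theta$ induces on total complexes is then $(\kappa^0\otimes1)\vartheta$.

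We may replace $\kappa^0$ by $\kappa$. On $Y^0$ their difference factors through a chain map $C_*([0,1]^n)\to E^\pi$ which vanishes on vertices, by Lemma \ref{lem:chain}. This map is null-homotopic because the cube is contractible. The null-homotopy extends equivariantly over $Y$, since $Y/Y^0$ is free and $E$ is acyclic.

It remains to make explicit the equivalence
\[
\Tot\cT(V^{\otimes p})\to\cT\big((\Tot V)^{\otimes p}\big)
\]
which exactness provides for a cube $V$ of complexes. The maps $\psi$ and $\rho_n$, followed by the structure maps $V(u\to u_k)$, define a natural chain map of this form. It is the identity if $V$ is concentrated at the terminal vertex $\emptyset$. In the derived category, every cube maps naturally to such a cube by a map inducing an equivalence on $\Tot$, and both sides invert this map. So our chain map is the canonical equivalence.

Applying it to $(\kappa\otimes1)\vartheta(z)$ and evaluating $\xi^{\otimes p}$ gives \eqref{eq:sum}, up to the usual sign conventions for maps of non-zero degree. The factor $(-1)^{|r||W|}$ comes from moving $r$ past $\kappa(\ba)$. All maps involved are equivariant chain maps, which also gives the first assertion.
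\end{proof}

\section{Analyzing the state sum}\label{sec:analyze}

To evaluate \eqref{eq:sum} by scanning, we need to recognize paths locally. Write $y_\bullet$ and $y_\circ$ for labellings of $D_{v\sm W_\bullet}$ and $D_{v\sm W_\circ}$, regarded as functions on the edges of $D$. For a circle $Z$ of $D_v$ put
\[
\iota(Z)=\sum_q y_\bullet(q)\big(y_\circ(q^+)-y_\circ(q^-)\big).
\]
Here $q$ runs over the feet on $Z$ of the white arcs in $W$, and $q^-,q^+$ are the edges before and after $q$.

\begin{lemma}\label{lem:local}
Paths from $x$ to $y$ correspond bijectively to pairs $(y_\bullet,y_\circ)$ such that the four passages $x\to y_\bullet\to y$ and $x\to y_\circ\to y$ satisfy \eqref{eq:planar} on each component, and $\iota(Z)\not\equiv-1\bmod3$ for each circle $Z$ of $D_v$.
\end{lemma}

\begin{proof}
Each of the four passages uses arcs of one colour, so it has genus zero. The conditions \eqref{eq:planar} thus say that $y_\bullet$ comes from a unique path $a$ from $x$ to $y$, and $y_\circ$ from a unique path $a'$. We have to decide when $a=a'$.

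Let $P_\bullet$ and $P_\circ$ be the components of $\Sigma_{W_\bullet}$ and $\Sigma_{W_\circ}$ containing $Z$. Each has at most one boundary circle labelled $1$. If either has none, then $\iota(Z)=0$. Otherwise call these circles $Z_\bullet$ and $Z_\circ$, and push $Z_\circ$ into the interior of $P_\circ$. It meets $Z_\bullet$ only at white feet, and these lie on $Z$ by Lemma \ref{lem:graphs}(2). Counting the intersections gives $\iota(Z)=Z_\bullet\cdot Z_\circ$.

On a component of genus zero we get $\iota=0$, and $a=a'$ there. On a component of genus one let $a$ and $a'$ have signs $\epsilon$ and $\epsilon'$. By Lemma \ref{lem:class}, $\iota(Z)=\epsilon\epsilon'$ if both $Z_\bullet$ and $Z_\circ$ are essential, and $\iota(Z)=0$ otherwise. The first case occurs, because an essential black cycle and an essential white cycle must share a vertex.
\end{proof}

A \emph{word} is a sequence $(s_1,\dots,s_n)$, where the symbol $s_i$ records a bounded amount of data for the crossing and for each strand of $T_i$. There are $2^{O(w)}$ symbols. Say that a function on words, with values in a vector space, has \emph{size} $N$ if it is given as
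\[
A_n(s_n)\cdots A_1(s_1)
\]
for explicitly computable matrices with at most $N$ rows and columns, where $A_1(s_1)$ is a column. Taking Kronecker products shows that sizes multiply when functions are multiplied. The sum of such a function over all words is the product of the $n$ matrices $\sum_sA_i(s)$.

\begin{lemma}\label{lem:components}
Suppose each word specifies whether each crossing is $0$-smoothed, $1$-smoothed or left as a vertex, giving a plane graph $S$. Suppose it also assigns elements of a fixed finite commutative monoid to the pieces of $S$ in each $T_i$. Then the indicator of the condition that the total on every component of $S$ lies in a given subset has size $2^{O(w)}$.
\end{lemma}

\begin{proof}
After $i$ symbols, remember the partition of $D\cap\partial\Delta_i$ into components of $S\cap\Delta_i$, and the running total on each block. Test a component when it no longer meets the boundary. The partition is non-crossing, so there are at most $4^w$ possibilities for it.
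\end{proof}

The same states detect when a circle of a resolution closes. So we may also require that each circle carries exactly one \emph{mark}, on the first of its strands in the $T_i$ in which it closes. Marks let us count circles and read their labels.

\begin{lemma}\label{lem:cocycle}
The functions $x\mapsto z(x)$ and $x\mapsto\xi(x)$ of Proposition \ref{prop:fast} have size $2^{O(w)}M$.
\end{lemma}

\begin{proof}
The first $i$ symbols determine a crossingless matching $B$ in $\Delta_i$, together with some labelled closed circles. Delooping these circles includes $B$ as a summand of the complex of $D\cap\Delta_i$. The maps $f_1,\dots,f_i$ take this inclusion to an element $\varphi_i\in\Hom(B,C_i)$.

To obtain $\varphi_{i+1}$, tensor $\varphi_i$ with the inclusion of the chosen smoothing of $T_{i+1}$, precompose with the delooping inclusions of the newly closed circles, and apply $f_{i+1}$. This is a linear map on $\bigoplus_B\Hom(B,C_i)$ which depends only on $s_{i+1}$. The space has dimension at most $2^{3w/2}M$, and $\varphi_n=f(x)$. For $\xi$ use $\Hom(C_i,B)$ and the maps $g_i$.
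\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fast}]
Expand $\kappa$ in \eqref{eq:sum} by \eqref{eq:kappa}. Expand $F(u\to u_k)t(a_k)$ by doing first the black and then the white surgeries, through labellings $y'_k$ and $y''_k$. Encode each resulting term by a word which records:
\begin{itemize}
\item at each crossing, its membership of $v,W,u_1,\dots,u_p$, and the values $\eta_c,\eta'_c$, taken to be zero outside $W$;
\item on each strand, its label in $x$ and in $y_{k,\bullet}$, $y_{k,\circ}$, $t(a_k)$, $y'_k$, $y''_k$ for each $k$, and the marks for these resolutions;
\item on each strand, a flag saying whether its component of $G$ is charged.
\end{itemize}
By Lemma \ref{lem:local}, the terms correspond bijectively to the words which have correct marks and satisfy the following conditions.
\begin{enumerate}
\item Labels are constant on circles, and flags on components of $G$.
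\item Each of the $6p$ passages of one colour satisfies \eqref{eq:planar} on each component.
\item For each $k$, we have $\iota\not\equiv-1\bmod3$ on each circle of $D_v$.
\item A component is flagged exactly when it has a circle of non-zero charge in $D_{v\sm W_\bullet}$ or $D_{v\sm W_\circ}$. By Lemma \ref{lem:class} this happens exactly when it is charged.
\item Rule (N) or (C) holds, according to the flag.
\end{enumerate}
Each of these is a bounded number of instances of Lemma \ref{lem:components}. In (2) we count marks in the monoid $\{0,1,{\ge}2\}$. In (5) we take sums in $\Gamma$ around the circles of $D_v$, $D_{v\sm W_\bullet}$ and $D_{v\sm W_\circ}$, which are the vertices of $G$, $Q^\circ$ and $Q^\bullet$. So the indicator of the admissible words has size $2^{O(w)}$.

The factors $z(x)$ and $\xi(y''_1),\dots,\xi(y''_p)$ together have size $2^{O(w)}M^{p+1}$ by Lemma \ref{lem:cocycle}. The product of the $\lambda$'s is accumulated in $E_{\le n}$, so it has size $O(n)$. By the recursive definition of $\rho_i$, the coefficient $\rho(\,\cdot\,;u;u_1,\dots,u_p)$ is accumulated as a functional on $R_{\le pn}$, along with the parities of the parts of $u,u_1,\dots,u_p$ seen so far. It also has size $O(n)$. The remaining signs need only parities. Multiplying the sizes and summing over all words gives the proposition.
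\end{proof}

\section{The Lipshitz--Sarkar refinements of the $s$-invariant}\label{sec:refine}

Let $K$ be a knot, and restore the usual gradings. Let $\mathcal F_q$ be the quantum filtration of the Bar-Natan complex $\mathcal F_{-\infty}$ over $\F$, so that $H^0(\mathcal F_{-\infty})\cong\F^2$. For odd $q$ let $V_q\subset H^0(\mathcal F_q)$ be the preimage, under $H^0(\mathcal F_q)\to\Kh^{0,q}(K;\F)$, of the image of
\[
\alpha\colon\Kh^{-n_\alpha,q}(K;\F)\to\Kh^{0,q}(K;\F).
\]
The invariants of \cite{LS14c} are
\begin{align*}
r^\alpha_+(K)&=\max\{q\mid V_q\to H^0(\mathcal F_{-\infty})\text{ is non-zero}\}+1,\\
s^\alpha_+(K)&=\max\{q\mid V_q\to H^0(\mathcal F_{-\infty})\text{ is onto}\}+3.
\end{align*}
Together with $r^\alpha_-(K)=-r^\alpha_+(\overline K)$ and $s^\alpha_-(K)=-s^\alpha_+(\overline K)$, where $\overline K$ is the mirror, they form $s^\alpha(K)$.

\begin{proof}[Proof of Theorem \ref{thm:refine}]
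Run the scan over $\F[H]$ as in \cite[\S 3]{Sch21}, at first without discarding anything. Delooping and elimination are homogeneous in the quantum grading. So $f$ and $g$ give filtered homotopy equivalences when $H=1$. Their associated graded maps are obtained by setting $H=0$, and these are the maps of Section \ref{sec:functor}. Hence Steps 2 and 3 give the operations on the associated graded of $C_n$, in a basis compatible with its filtration. Write $\alpha$ as a sum of products of the $\alpha_d$ to get its matrix. The spaces $V_q$, their images in $H^0(\mathcal F_{-\infty})$, and $s^\F(K)$ are then found by linear algebra in degrees $-1,0,1$ of $C_n$.

Now apply the homological shift at the first crossing and discard as in the theorem. This is Step $4'$ of \cite{Sch21}, with the lower end of the range moved down by $n_\alpha$. Every further crossing raises the degree by $0$ or $1$. So, as in the proof of \cite[Lm.3.4]{Sch21}, the complexes we keep agree in their range with those of an untruncated run which makes the same eliminations. In particular the generators of $C_n$ in degrees $-n_\alpha,\dots,0$ form a basis of Khovanov cohomology there.

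We only need $z$ and $\xi$ in these degrees. After $i$ crossings, a labelled resolution of such a degree has degree between $-n_\alpha-n+i$ and $0$. In this range $f_i$ and $g_i$ are built from entries of the differential in the same and adjacent degrees, all of which are available. So Lemma \ref{lem:cocycle}, and with it Proposition \ref{prop:fast}, holds with $M_\alpha$ in place of $M$. This gives $r_+^\alpha$ and $s_+^\alpha$, and the mirror gives the other two.
\end{proof}

\section{Examples and remarks on efficiency}

\begin{corollary}\label{cor:twist}
Fix $p$ and a diagram with finitely many marked bunches of parallel strands. For the links obtained by inserting full twists in these bunches, the action of the mod $p$ Steenrod algebra on Khovanov cohomology can be calculated in time polynomial in the number of twists. For knots the same holds for each $s^\alpha$. In particular this applies to the torus links $T(r,k)$ with $r$ fixed.
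\end{corollary}

\begin{proof}
Scan each twist region along its braid word, so that $w$ is bounded. We bound $M$ by the familiar method of pulling turnbacks through twists, compare \cite{Roz14}. Over a field, complete elimination gives a minimal complex, which has the fewest generators in its homotopy class. Let $N_r(k)$ be this number for $k$ full twists on $r$ strands.

The cube of one full twist has one identity tangle and boundedly many tangles which factor through $r-2$ strands. Pulling such a tangle through the other twists leaves $k-1$ full twists on $r-2$ strands, up to grading shifts. Hence
\[
N_r(k)\le N_r(k-1)+c_rN_{r-2}(k-1),\qquad N_0=N_1=1,
\]
for a constant $c_r$, and $N_r(k)=O(k^{\lfloor r/2\rfloor})$. Every intermediate tangle consists of boundedly many crossings and boundedly many powers of full twists. So $M$ is polynomial in the number of twists. Now apply Theorem \ref{thm:main} and the first paragraph of the proof of Theorem \ref{thm:refine}.
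\end{proof}

Our bounds are relative to the size of the scan. The number $M$ can be exponential in $n$, already for $3$-braids \cite[Thm.1.2]{KS26}, so we do not get a polynomial algorithm for all diagrams. We have not implemented the algorithm, and have made no attempt to reduce the constant in $2^{O(w)}$. Finally, the method gives all primary operations, and hence all the refinements of \cite{LS14c} over $\F_p$. It does not calculate secondary operations or the stable homotopy type itself.

\end{document}
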